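\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Cay}{\mathrm{Cay}}

\title{On the Ramsey--Tur\'an density of a linear equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a homogeneous linear equation $\calL$ in $k$ variables, let $d(\calL,\ve)$ be the largest asymptotic density of a solution-free set $A\subseteq\FF_p$ with $\alpha(\Cay_{\FF_p}(A))\le\ve p$. Buci\'c, Christoph, Kim, Lee and Sivashankar characterized the equations for which $d(\calL,\ve)\to0$ as $\ve\to0$. We find the limit for every equation: it is the supremum of the measures of closed subsets of the circle that avoid all subequations of $\calL$. We also disprove their conjecture on the rate of decay. They predicted $d(\calL,\ve)=\Theta(\ve)$ whenever the limit is zero and the coefficients have non-zero sum. We show that this holds for $k\le4$ and fails for every $k\ge5$. The fastest possible decay is $\ve^{\Theta(k)}$, however large the coefficients are.
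\end{abstract}

\section{Introduction}

Roth~\cite{Roth} proved that dense subsets of $\FF_p$ contain solutions to every linear equation whose coefficients sum to zero. For any other equation, a suitable interval contains none. Intervals are very special sets, and one may ask what remains once such examples are ruled out. For graphs this is the subject of Ramsey--Tur\'an theory, begun by Erd\H{o}s and S\'os~\cite{ES}, where the host graph must have small independence number. Buci\'c, Christoph, Kim, Lee and Sivashankar~\cite{BCKLS} brought this idea to linear equations by placing the same requirement on the Cayley graph of the set. In additive terms, the set must be a difference intersector set in the sense of Erd\H{o}s and S\'ark\"ozy~\cite{ESar}.

Throughout, $\calL:\sum_{i\in[k]}c_ix_i=0$ is an equation with $k\ge3$ non-zero integer coefficients, and $M=\max|c_i|$. Each non-empty $S\subseteq[k]$ defines a \emph{subequation} $\calL_S:\sum_{i\in S}c_ix_i=0$. We call $S$ \emph{zero-sum} if $\sum_{i\in S}c_i=0$, and we call $\calL$ \emph{degenerate} if it has a zero-sum set. A set is \emph{solution-free} for an equation if it contains no solution with distinct entries. It \emph{avoids} the equation if it contains no solution at all.

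For a subset $A$ of a finite abelian group $G$, the digraph $\Cay_G(A)$ has an edge from $u$ to $v\neq u$ when $v-u\in A$. We write $\alpha(A)$ for the independence number of its underlying graph. Following~\cite{BCKLS}, we set
\[
d(\calL,\ve)=\limsup_{p\to\infty,\ p\text{ prime}}\ \max\Big\{\frac{|A|}{p}: A\subseteq\FF_p\text{ is solution-free for }\calL,\ \alpha(A)\le\ve p\Big\}.
\]

\begin{theorem}[\cite{BCKLS}]\label{thm:old}
If $\calL$ is degenerate, then $d(\calL,\ve)\le100^{k+1}k^3\ve$. Otherwise, for every large prime $p$ there is a solution-free $A\subseteq\FF_p$ with $|A|=\Omega(p)$ and $\alpha(A)=O(p/\log p)$.
\end{theorem}

For degenerate equations whose coefficients have non-zero sum, the same paper gives a lower bound $\ve^{O(k^2M)}$, and it shows that $d(\calL,\ve)=\Theta(\ve)$ for Schur's equation. Its authors conjectured that $\Theta(\ve)$ is the answer for all these equations~\cite[Conjecture~5.1]{BCKLS}, and asked whether the exponent needs to depend on $k$ or $M$. They also asked for $\lim_{\ve\to0}d(\calL,\ve)$ in the non-degenerate case~\cite[Problem~5.2]{BCKLS}, and whether assuming $\alpha(A)=o(p/\log p)$ changes the classification. Liu, Wu, Yang and Zhang~\cite{LWYZ} have since found the analogous classification for the chromatic number, but we know of no progress on these questions.

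Our main result replaces the dichotomy in Theorem~\ref{thm:old} by a formula.

\begin{definition*}
Let $\pi(\calL)$ be the supremum of the Lebesgue measures of closed sets $F\subseteq\TT=\mathbb R/\ZZ$ that avoid every subequation of $\calL$.
\end{definition*}

\begin{theorem}\label{thm:main}
For every equation $\calL$ there is $C>0$ such that, for all $0<\ve<1$,
\[
\pi(\calL)\le d(\calL,\ve)\le\pi(\calL)+C\ve .
\]
Moreover, for every $0<\beta<\pi(\calL)$ and every large prime $p$, there is a solution-free $A\subseteq\FF_p$ with $|A|\ge\beta p$ and $\alpha(A)=O_{\calL,\beta}(p^{1-1/k})$.
\end{theorem}

If $\calL$ is degenerate, then $\pi(\calL)=0$ because of constant solutions. Otherwise a short interval around $1/(2\sum|c_i|)$ shows that $\pi(\calL)>0$. The second assertion says that neither the classification nor the limiting density changes if $o(p)$ is replaced by any smaller bound that grows faster than $p^{1-1/k}$.

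We turn to the rate of decay for degenerate equations. For $a>b\ge1$, consider
\[
\calL_{a,b}:\quad x_1+\dots+x_a=y_1+\dots+y_b .
\]

\begin{theorem}\label{thm:counter}
For all $a>b\ge1$ there is $C>0$ such that the following holds. If $G$ is a finite abelian group and $A\subseteq G$ is solution-free for $\calL_{a,b}$ with $\alpha(A)\le\ve|G|$, then $|A|\le C\ve^b|G|$. In particular,
\[
d(\calL_{a,b},\ve)=O(\ve^b).
\]
\end{theorem}

So the conjecture fails whenever $b\ge2$, and already for $x_1+x_2+x_3=y_1+y_2$. The next theorem shows that this counterexample has as few variables as possible, and it lowers the exponent $O(k^2M)$ to $k-2$.

\begin{theorem}\label{thm:lower}
Let $\calL$ be degenerate with $c_1+\dots+c_k\ne0$.
\begin{enumerate}[(a)]
\item If $s\ge2$ is the smallest size of a zero-sum set, then $d(\calL,\ve)=\Omega(\ve^{k-s})$.
\item If $k\le4$, or if $\calL$ has exactly one positive or exactly one negative coefficient, then $d(\calL,\ve)=\Theta(\ve)$.
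\end{enumerate}
\end{theorem}

Thus the largest exponent among such equations in $k$ variables lies between $\lfloor(k-1)/2\rfloor$ and $k-2$. It must grow linearly with $k$, and it can be bounded independently of $M$. We have not been able to close the remaining factor of two.

Our last result shows that the conjecture also fails for many equations with large coefficients, and that the exponent of an individual equation can lie strictly between $1$ and $2$.

\begin{theorem}\label{thm:fractional}
\leavevmode
\begin{enumerate}[(a)]
\item Suppose that $c_1+\dots+c_k\neq0$ and that $\calL$ has disjoint zero-sum sets $S$ and $P$ with $|S|\ge3$ and $|P|=2$. Then $d(\calL,\ve)=O\big(\ve^{1+1/(15\log_2 (2M))}\big)$.
\item There is an absolute constant $C_0$ such that, for every integer $\lambda\ge14$, the equation
\[
\calM_\lambda:\quad x_1+x_2+x_3=x_4+x_5+x_6+\lambda x_7
\]
satisfies $d(\calM_\lambda,\ve)=\Omega\big(\ve^{1+C_0/\log\lambda}\big)$.
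\end{enumerate}
\end{theorem}

Since (a) applies to $\calM_\lambda$, we have $d(\calM_\lambda,\ve)=\ve^{1+\Theta(1/\log\lambda)}$ for small $\ve$. Some open problems are collected in Section~\ref{sec:conc}.

\section{Preliminaries}

We write $\Lambda=\sum|c_i|$, and primes are always assumed to be large in terms of $\calL$. Implied constants, and constants denoted by $C$, may depend on $\calL$ and may change from line to line. We write $\lambda\cdot A=\{\lambda a:a\in A\}$ for a dilate and $mA=A+\dots+A$ for an iterated sumset. Note that $\alpha(\lambda\cdot A)=\alpha(A)$ for $A\subseteq\FF_p$ and $\lambda\in\FF_p^*$. We put $e(x)=e^{2\pi ix}$ and let $\|x\|$ be the distance from $x\in\TT$ to $0$. Digraphs have no loops, and independence refers to the underlying graph.

We use three standard results. The first is Tur\'an's bound.

\begin{lemma}\label{lem:turan}
A digraph with $n$ vertices and at most $rn$ edges has an independent set of size at least $n/(2r+1)$.
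\end{lemma}

\begin{theorem}[Roth~\cite{Roth}]\label{thm:roth}
If an equation has at least three variables and its coefficients sum to zero, then its solution-free subsets of $\FF_p$ have size $o(p)$.
\end{theorem}

\begin{theorem}[Green~\cite{Green}]\label{thm:removal}
For all $r\ge3$ and $\theta>0$ there is $\delta>0$ with the following property. If $A_1,\dots,A_r\subseteq\FF_p$ and $a_1+\dots+a_r=0$ has at most $\delta p^{r-1}$ solutions with $a_i\in A_i$, then all these solutions can be destroyed by deleting at most $\theta p$ elements from each $A_i$.
\end{theorem}

We bound independence numbers by the averaging argument of~\cite[Section~4]{BCKLS}. Call a finite set $X\subseteq\ZZ$ \emph{$\ve$-intersective}, with \emph{witness} a finite non-empty set $Q\subseteq\ZZ$, if every subset of $Q$ with more than $\ve|Q|$ elements contains distinct $u,v$ with $v-u\in X$.

\begin{lemma}\label{lem:average}
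If $X$ is $\ve$-intersective with witness $Q$ and $p>\max Q-\min Q$, then the image of $X$ in $\FF_p$ satisfies $\alpha(X)\le\ve p$.
\end{lemma}

\begin{proof}
A set of size greater than $\ve p$ contains more than $\ve|Q|$ elements of some translate of $Q$, so it spans an edge.
\end{proof}

\section{Proof of the limit theorem}

In this section we prove Theorem~\ref{thm:main}. The guiding picture is that a set with small independence number behaves as though it contained $0$. Any variable can then be switched off, so a solution to a subequation should extend to a solution to $\calL$. Conversely, if a set stays away from all solutions to the subequations, we can add a sparse set of small integers that brings the independence number down.

\subsection{Rainbow walks}

An edge-coloring of a digraph is \emph{proper} if no two edges of the same color share a tail or share a head. The next lemma is a variant of the rainbow path lemma of~\cite[Lemma~3.2]{BCKLS}. There the sets $f(v)$ must be pairwise disjoint. In Section~\ref{sec:upper} they will overlap heavily, and we will need conclusion (ii) to control the overlap.

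\begin{lemma}\label{lem:walk}
For all $r,m\ge1$ there is $C=C(r,m)$ such that the following holds. Let $D_1,\dots,D_r$ be properly edge-colored digraphs on a finite set $V$, and let each $v\in V$ carry a set $f(v)$ of at most $m$ colors. If $\alpha(D_i)<|V|/C$ for every $i$, then there are $v_0,\dots,v_r\in V$ such that $v_{i-1}v_i$ is an edge of $D_i$, of color $z_i$ say, and
\begin{enumerate}[(i)]
\item $z_1,\dots,z_r$ are distinct and lie outside $f(v_0)\cup f(v_r)$;
\item $f(v_0)\cap f(v_r)\subseteq f(v_i)$ for every $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $h=r+m$, $C'=2^{m+h}(4m+2h+1)$ and $C=rC'$. Define sets $V=V_r\supseteq\dots\supseteq V_0$ as follows. A vertex $v\in V_i$ belongs to $V_{i-1}$ if, for every set $H$ of at most $h$ colors disjoint from $f(v)$, there is an edge $vu$ of $D_i$, of color $z$ say, with
\begin{equation}\label{eq:step}
u\in V_i,\qquad f(u)\cap H=\emptyset,\qquad z\notin H\cup f(v)\cup f(u).
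\end{equation}

We first show that $V_0\neq\emptyset$. Let $W=V_i\setminus V_{i-1}$, and for each $v\in W$ fix a set $H(v)$ for which there is no such edge. Choose a set $R$ of colors by including each color independently with probability $1/2$, and let
\[
W'=\{v\in W: f(v)\subseteq R,\ H(v)\cap R=\emptyset\}.
\]
For some $R$ we have $|W'|\ge2^{-m-h}|W|$. An edge $vu$ of $D_i[W']$ satisfies the first two conditions in \eqref{eq:step} with $H=H(v)$, so its color lies in $H(v)\cup f(v)$ or in $f(u)$. As the coloring is proper, there are at most $(2m+h)|W'|$ such edges. Lemma~\ref{lem:turan} gives $\alpha(D_i)\ge|W|/C'$, so $|W|<|V|/r$. Summing over $i$ shows that $V_0\ne\emptyset$.

Now pick $v_0\in V_0$. Suppose that we have reached $v_{i-1}\in V_{i-1}$ and that $z_1,\dots,z_{i-1}\notin f(v_{i-1})$. Choose $v_i$ and $z_i$ by applying \eqref{eq:step} to $v=v_{i-1}$ and
\[
H=\{z_1,\dots,z_{i-1}\}\cup\big(f(v_0)\setminus f(v_{i-1})\big).
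\]
Then $z_i$ is a new color outside $f(v_0)$, and $z_1,\dots,z_i\notin f(v_i)$. This lets us continue and gives (i). We also have $f(v_0)\cap f(v_i)\subseteq f(v_0)\cap f(v_{i-1})$ at each step, which gives (ii).
\end{proof}

The following consequence uses the argument of~\cite[Theorem~3.1]{BCKLS}, now applied to subequations whose coefficients need not sum to zero.

\begin{lemma}\label{lem:clean}
If $A\subseteq\FF_p$ is solution-free for $\calL$, then some $Y\subseteq A$ with $|Y|\ge|A|-C\alpha(A)$ is solution-free for every subequation of $\calL$.
\end{lemma}

\begin{proof}
For each non-empty $S\subsetneq[k]$, take a maximal family of pairwise disjoint solutions to $\calL_S$ in $A$, each with distinct entries. It suffices to show that this family has size at most $C\alpha(A)$, since we can then delete all the entries of all the families.

Fix $s\in S$. Let $V$ consist of the elements $c_sx_s$, where $\mathbf x$ runs over the family, and let $f(c_sx_s)$ be the set of entries of $\mathbf x$. For $j\notin S$, let $D_j$ be the digraph on $V$ with an edge of color $z$ from $v$ to $v-c_jz$, for each $z\in A\setminus\{0\}$ with $v-c_jz\in V$. Then $\alpha(D_j)\le\alpha(A)$. If $|V|>C\alpha(A)$, Lemma~\ref{lem:walk} gives a walk from some $c_sx_s$ to some $c_sx_s'$, with a step of color $z_j$ in each $D_j$. Hence
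\[
c_sx'_s+\sum_{i\in S\setminus\{s\}}c_ix_i+\sum_{j\notin S}c_jz_j=0 .
\]
The solutions $\mathbf x$ and $\mathbf x'$ are equal or disjoint, so by (i) these $k$ entries are distinct. This is a contradiction.
\end{proof}

\subsection{Passing to the circle}

For families of equations with at least three variables each, Candela and Sisask~\cite{CS} proved that the extremal density in $\FF_p$ converges to the one in $\TT$. Two-variable equations are not controlled by Fourier analysis, and Avila and Candela~\cite{AC} studied them using Rokhlin towers. Here both kinds occur at once. We give a direct argument, in which the familiar device of sampling the first element in a random ordering takes the place of a tower.

\begin{lemma}\label{lem:circle}
Let $\calL$ be non-degenerate, let $\eta>0$, and let $p$ be large in terms of $\calL$ and $\eta$. If $Y\subseteq\FF_p$ is solution-free for every subequation of $\calL$, then $|Y|\le(\pi(\calL)+\eta)p$.
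\end{lemma}

\begin{proof}
We will find $Y'\subseteq\FF_p$ with $|Y'|\ge|Y|-\eta p$ such that
\begin{equation}\label{eq:robust}
\sum_{i\in S}c_iy_i\ne h\quad\text{for all non-empty }S\subseteq[k],\text{ all }y_i\in Y'\text{ and all integers }|h|\le\Lambda.
\end{equation}
This suffices, since $\bigcup_{y\in Y'}[y/p,(y+1)/p]\subseteq\TT$ then avoids every subequation and has measure $|Y'|/p$.

Observe that $0\notin Y$ and that $c_i+c_j\ne0$ for $i\ne j$. Thus $Y$ avoids every subequation in two variables. For $|S|\ge3$, every solution to $\calL_S$ in $Y$ has a repeated entry, so there are at most $k^2p^{|S|-2}$ of them.

Let $\theta>0$ be small in terms of $\eta$ and $\calL$. Let $\Phi$ be the set of integers $\pm\prod_\ell\ell^{e_\ell}$, where $\ell$ runs over the primes up to $M$ and $0\le e_\ell<E$. We take $E$ so large that, for any $i\ne j$, all but $\theta|\Phi|$ of the elements $n\in\Phi$ satisfy $c_i\mid n$ and $-c_jn/c_i\in\Phi$. Fix an integer $L\ge\Lambda\max\Phi/\theta$ and put $\Omega=\Phi\times[L]$. For $i\neq j$ and $|h|\le\Lambda$, the injective map
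\begin{equation}\label{eq:map}
(n,m)\mapsto(n',m')=(-c_jn/c_i,\ m-hn/c_i)
\end{equation}
sends all but at most $2\theta|\Omega|$ elements of $\Omega$ into $\Omega$.

\medskip\noindent\emph{Three or more variables.}
Let $N$ be the least common multiple of $\Phi$, let $U=\Lambda N(L+1)$, and let $\delta>0$ be small in terms of all parameters chosen so far. Write $\hat1_Y(\xi)=\EE_x1_Y(x)e(-\xi x/p)$. For $|S|\ge3$, the number of solutions to $\sum_{i\in S}c_iy_i=t$ in $Y$ is
\[
r_S(t)=p^{|S|-1}\sum_{\xi\in\FF_p}e(\xi t/p)\prod_{i\in S}\hat1_Y(c_i\xi).
\]
Let $\Gamma$ be the set of $\xi$ with $|\hat1_Y(c_i\xi)|\ge\delta/8$ for some $i\in[k]$. By Parseval's identity, $|\Gamma|\le64k/\delta^2$. By Cauchy--Schwarz and Parseval, the sum of $\prod_{i\in S}|\hat1_Y(c_i\xi)|$ over all $\xi$ is at most $1$, and its sum over $\xi\notin\Gamma$ is at most $\delta/8$. As $p$ is large, the pigeonhole principle gives $w\in\FF_p^*$ with $|e(\xi w/p)-1|\le\delta/(4U)$ for all $\xi\in\Gamma$. So for all integers $|u|\le U$,
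\[
r_S(uw)\le r_S(0)+\tfrac{\delta}{2}p^{|S|-1}\le\delta p^{|S|-1}.
\]
Replacing $Y$ by $(Nw)^{-1}\cdot Y$, we may assume that $r_S(u/N)\le\delta p^{|S|-1}$ for all $|u|\le U$ and $|S|\ge3$.

Now let
\[
Y^+=\{y+m/n: y\in Y,\ (n,m)\in\Omega\}\subseteq\FF_p.
\]
For $|S|\ge3$ and $|h|\le\Lambda$, the equation $\sum_{i\in S}c_iy_i=h$ has at most $|\Omega|^k\delta p^{|S|-1}$ solutions in $Y^+$. Apply Theorem~\ref{thm:removal} to the sets $c_i\cdot Y^+$, one of them translated by $-h$. If $\delta$ is small enough, deleting a set $Y^-$ of at most $\theta p$ elements from $Y^+$ destroys these solutions for all such $S$ and $h$ at once.

\medskip\noindent\emph{Two variables.}
For $y\in\FF_p$ let $T(y)=\{ny-m:(n,m)\in\Omega\}$, and call $y$ \emph{generic} if $|T(y)|=|\Omega|$. At most $|\Omega|^2$ elements are not generic. Order $\FF_p$ uniformly at random. For generic $y$, let $ny-m$ be the first element of $T(y)$, and put $y$ into a set $Y^*$ if $y-m/n\in Y$. Then $Y^*\subseteq Y^+$. Since $(n,m)$ is uniformly distributed on $\Omega$, we have $\EE|Y^*|\ge|Y|-|\Omega|^2$.

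Suppose that $y,y'$ are generic and $c_iy+c_jy'=h$, where $i\neq j$ and $|h|\le\Lambda$. In the notation of \eqref{eq:map}, we have $ny-m=n'y'-m'$. This gives at least $(1-2\theta)|\Omega|$ common elements of $T(y)$ and $T(y')$. With probability at least $(1-2\theta)/(1+2\theta)\ge1-4\theta$, the first element $x$ of $T(y)\cup T(y')$ is one of these. In that case
\[
c_i\Big(y-\frac mn\Big)+c_j\Big(y'-\frac{m'}{n'}\Big)=\frac{c_ix}{n}+\frac{c_jx}{n'}=0 ,
\]
so the two bracketed elements do not both lie in $Y$. Hence $y$ and $y'$ both lie in $Y^*$ with probability at most $4\theta$.

There are at most $k^2(2\Lambda+1)p$ pairs $(y,y')$ to consider. From $Y^*$ we delete one element of each such pair that it contains, the set $Y^-$, and the at most $k(2\Lambda+1)$ elements that violate \eqref{eq:robust} with $|S|=1$. The remaining set $Y'$ satisfies \eqref{eq:robust}, and $\EE|Y'|\ge|Y|-O(\theta p)\ge|Y|-\eta p$.
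\end{proof}

\subsection{The construction}

All our constructions follow the plan of~\cite{BCKLS}, where a dense set is combined with a sparse set that controls the independence number. Our sparse set is different. It adapts Kopparty's version~\cite{Kopparty} of Alon's pseudorandom triangle-free Cayley graphs~\cite{Alon94}; see~\cite{AK} for longer odd cycles.

\begin{lemma}\label{lem:curve}
Let $1\le t\le k$ and $0<\eta<1$. There are a positive integer $N\le C\eta^{-t}$ and sets of integers $Q\subseteq[0,N)$ and $Z\subseteq(-N,N)$, with $Q\neq\emptyset$, such that:
\begin{enumerate}[(i)]
\item $Z$ avoids, over $\ZZ$, every equation $\sum a_iz_i=0$ with at most $t$ variables and integer coefficients satisfying $\sum|a_i|\le\Lambda$ and $\sum a_i\ne0$;
\item if $U,V\subseteq Q$ each have more than $\eta|Q|$ elements, then $(V-U)\cap Z\ne\emptyset$.
\end{enumerate}
In particular, $0\notin Z$, and $Z$ is $\eta$-intersective with witness $Q$.
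\end{lemma}

\begin{proof}
Choose a prime $q$ between $32t\Lambda^2/\eta$ and $64t\Lambda^2/\eta$. Let $J$ be the set of integers in $[\frac q{4\Lambda},\frac q{4\Lambda}+\frac q{8\Lambda^2}]$, so that $|J|\ge q/(16\Lambda^2)$. Write $\gamma(u)=(u,u^2,\dots,u^t)$ and let
\[
\bar Z=\{s\gamma(u): s\in J+J,\ u\in\FF_q^*\}\subseteq\FF_q^t .
\]
We first prove the analogues of (i) and (ii) in $\FF_q^t$.

Suppose that $\sum a_is_i\gamma(u_i)=0$. Any $t$ distinct vectors $\gamma(u)$ with $u\neq0$ are linearly independent. So the sum of $a_is_i$ over the indices with a given value of $u_i$ vanishes modulo $q$, and therefore so does $\sum a_is_i$. But this integer is within $q/(4\Lambda)$ of $(\sum a_i)q/(2\Lambda)$, so its absolute value lies strictly between $0$ and $q$. This is a contradiction.

Next, let $z=(s+s')\gamma(u)$, where $s,s'\in J$ and $u\in\FF_q^*$ are uniform and independent. For non-zero $\xi\in\FF_q^t$, the polynomial $\xi\cdot\gamma(u)$ is non-constant of degree at most $t$, so it takes each value at most $t$ times. By Parseval's identity,
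\[
|\EE\, e(\xi\cdot z/q)|\le\frac t{q-1}\sum_{y\in\FF_q}\big|\EE_{s}\,e(sy/q)\big|^2=\frac{tq}{(q-1)|J|}\le\eta .
\]
Let $U,V\subseteq\FF_q^t$ have densities $\mu,\mu'>\eta$, and let $x\in\FF_q^t$ be uniform. Fourier expansion and Cauchy--Schwarz show that $x\in U$ and $x+z\in V$ with probability at least $\mu\mu'-\eta\sqrt{\mu\mu'}>0$. So $V-U$ meets $\bar Z$.

Finally, put $B=\Lambda q$ and $N=B^t$, and let $\phi(x)=\sum_i x_iB^{i-1}$ for $x\in\ZZ^t$. If $x\ne0$ and all $|x_i|<B$, then $\phi(x)\neq0$. Hence (i) and (ii) hold for
\[
Q=\phi(\{0,\dots,q-1\}^t),\qquad Z=\phi\big(\{z\in\ZZ^t: |z_i|<q\text{ for all }i,\ z\bmod q\in\bar Z\}\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\calL$ is degenerate, then $\pi(\calL)=0$ and Theorem~\ref{thm:old} applies. So let $\calL$ be non-degenerate. The upper bound follows from Lemmas~\ref{lem:clean} and~\ref{lem:circle}. It remains to prove the last assertion, which implies the lower bound.

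Take a closed set $F\subseteq\TT$ of measure at least $\beta$ that avoids every subequation. By compactness there is $\rho>0$ with $\|\sum_{i\in S}c_ix_i\|\ge3\rho$ for all non-empty $S$ and all $x_i\in F$. Let $Y$ be the set of $y\in\FF_p$ for which $y/p$ is within $1/p$ of $F$. Then $|Y|\ge\beta p$, and for large $p$ we have $\|\sum_{i\in S}c_iy_i/p\|\ge2\rho$ for all non-empty $S$ and all $y_i\in Y$.

Apply Lemma~\ref{lem:curve} with $t=k$ and with $\eta=O_\rho(p^{-1/k})$ chosen so that $N\le\rho p/\Lambda$. Let $A=Y\cup Z\subseteq\FF_p$. By Lemma~\ref{lem:average}, $\alpha(A)\le\eta p$. Now let $x_1,\dots,x_k\in A$. If some $x_i$ lies in $Y$, then $\|\sum c_ix_i/p\|\ge2\rho-\rho>0$. Otherwise $\sum c_ix_i$ is represented by a non-zero integer of absolute value at most $\rho p<p$. So $A$ avoids $\calL$.
\end{proof}

\section{Quantitative upper bounds}\label{sec:upper}

To see why the linear bound can be beaten, suppose that $A$ avoids $x_1+x_2+x_3=y_1+y_2$ and $x_1+x_2=y_1$. Then both $A$ and $A+A$ are independent in $\Cay(A)$. The next lemma says that adding $A$ to an independent set multiplies its size by $\Omega(1/\ve)$. Using it twice gives $|G|\ge|3A|=\Omega(|A|/\ve^2)$. This is the neighborhood growth argument that Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{EFRS} used for cycle-complete Ramsey numbers. Most of the work below goes into keeping the entries of our solutions distinct.

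The lemma is a one-sided form of a known inequality for vertex-transitive graphs; compare~\cite{Zhang}.

\begin{lemma}\label{lem:growth}
Let $A\subseteq G$ satisfy $\alpha(A)\le\ve|G|$. Every independent set $I$ of $\Cay_G(A)$ satisfies
\[
|I|+|I+A|\ge\frac{|I|}{3\ve}.
\]
\end{lemma}

\begin{proof}
We may assume that $0\notin A$ and $I\neq\emptyset$. Then $I$ and $I+A$ are disjoint, and we put $n=|I|+|I+A|$. Let $T\subseteq G$ contain each element independently with probability $1/n$. The set $I'=(T+I)\setminus(T+I+A)$ is independent. An element $v$ belongs to $I'$ if $T$ contains exactly one element of $v-I$ and no element of $v-(I+A)$. This has probability $\frac{|I|}n(1-\frac1n)^{n-1}\ge\frac{|I|}{3n}$, so $\ve|G|\ge\EE|I'|\ge|I||G|/(3n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
By increasing $C$, we may assume that $\ve\le1/(6(b+1))$. Let $\Sigma_j$ be the set of sums of $j$ distinct elements of $A$. For each $v\in\Sigma_j$, fix a $j$-element set $f(v)\subseteq A$ with sum $v$.

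\begin{claim*}
For $1\le j\le b$, the set $\Sigma_j$ contains an independent set of $\Cay_G(A)$ of size at least $|\Sigma_j|/C$.
\end{claim*}

\begin{proof}[Proof of the claim]
By partitioning $A$ at random into $A_1,\dots,A_j$, we find $V\subseteq\Sigma_j$ with $|V|\ge j^{-j}|\Sigma_j|$ such that, for every $v\in V$, the set $f(v)$ has exactly one element $f_i(v)$ in each $A_i$. For $J\subsetneq[j]$, let $D^J$ consist of the edges $vu$ of $\Cay_G(A)[V]$ with
\[
\{i: f_i(v)=f_i(u)\}=J .
\]
Give the edge $vu$ the color $u-v$. Every edge inside $V$ belongs to one of these $2^j-1$ digraphs. It therefore suffices to show that $\alpha(D^J[W])\ge|W|/C$ for every $J$ and every $W\subseteq V$, since we can then treat the sets $J$ one after another.

Suppose that this fails. Put $g=j-|J|$, so that $1\le g\le b<a$, and put $r=a+b-2g$. Apply Lemma~\ref{lem:walk} to $a-g$ copies of $D^J[W]$ followed by $b-g$ copies of its reverse. We obtain a walk with
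\[
v_r-v_0=z_1+\dots+z_{a-g}-z_{a-g+1}-\dots-z_r .
\]
For $i\in J$, the element $f_i$ is constant along the walk. Therefore
\[
\sum_{i\notin J}f_i(v_0)+z_1+\dots+z_{a-g}=\sum_{i\notin J}f_i(v_r)+z_{a-g+1}+\dots+z_r ,
\]
with $a$ terms on the left and $b$ terms on the right. For $i\notin J$ we have $f_i(v_0)\notin f(v_1)$, so $f_i(v_0)\notin f(v_r)$ by Lemma~\ref{lem:walk}(ii). Together with Lemma~\ref{lem:walk}(i), this shows that all $a+b$ terms are distinct, a contradiction.
\end{proof}

Let $I\subseteq\Sigma_j$ be the set given by the claim. If $v\in I$ and $x\in A\setminus f(v)$, then $v+x\in\Sigma_{j+1}$. By Lemma~\ref{lem:growth},
\[
|\Sigma_{j+1}|\ge|I+A|-j|I|\ge\Big(\frac1{3\ve}-j-1\Big)|I|\ge\frac{|\Sigma_j|}{6C\ve}.
\]
As $\Sigma_1=A$, we conclude that $|G|\ge|\Sigma_{b+1}|\ge(6C\ve)^{-b}|A|$.
\end{proof}

For general coefficients, the dilate of $A$ that we may add to an independent set need not be the dilate that makes it grow. We compare the two using Bukh's bound on sums of dilates~\cite{Bukh}, whose short proof we include in the form needed. We use two standard facts about finite non-empty sets in an abelian group (see~\cite{TV}). The first is Ruzsa's triangle inequality $|U-W||V|\le|U-V||V-W|$. The second is the Pl\"unnecke--Ruzsa inequality: if $|Y+A|\le K|Y|$, then $|mA-nA|\le K^{m+n}|Y|$ for all $m,n\ge0$.

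\begin{lemma}\label{lem:bukh}
Suppose that a non-empty set $A\subseteq\FF_p$ satisfies $|mA-nA|\le K^{m+n}|A|$ for all $m,n\ge0$. Then, for integers $\lambda_i$ with $1\le|\lambda_i|\le M$,
\[
|\lambda_1\cdot A+\lambda_2\cdot A+\lambda_3\cdot A|\le K^{15\log_2(2M)}|A| .
\]
\end{lemma}

\begin{proof}
Let $g(\lambda)=|A-\lambda\cdot A|/|A|$, so that $g(\pm1)\le K^2$. If $|\lambda|\ge2$, write $\lambda=2\mu+\rho$ with $|\rho|\le1$ and $1\le|\mu|\le|\lambda|/2$. The triangle inequality with $U=A-\rho\cdot A$, $V=2\cdot A$ and $W=2\mu\cdot A$ gives $g(\lambda)\le K^4g(\mu)$. By induction, $g(\lambda)\le K^{4\log_2(2|\lambda|)}$. The triangle inequality also gives $|U+\lambda\cdot A|\le g(-\lambda)|U-A|$ for every set $U$. Applying this three times bounds the left side of the required inequality by $K^{12\log_2(2M)}|3A|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fractional}(a)]
Let $p$ be large in terms of $\ve$, and let $A\subseteq\FF_p$ be solution-free with $\alpha(A)\le\ve p$ and $|A|=\delta p$. We may assume that $\delta\ge\ve^2$ and $1\in S$. Write $u=c_1$, let $\pm w$ be the coefficients indexed by $P$, and let $R=[k]\setminus(S\cup P)$. Note that $R\neq\emptyset$.

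Call $y\in A$ \emph{flexible} if the following holds for both $S'=S$ and $S'=S\cup P$: for every set $W$ of at most $k$ elements, $A$ contains a solution to $\calL_{S'}$ with distinct entries in which $x_1=y$ and no other entry lies in $W$. Consider the elements $y$ for which this fails for a given $S'$, and join each of them to the other members of a set $W$ that shows the failure. An independent set in the resulting digraph is solution-free for $\calL_{S'}$. By Lemma~\ref{lem:turan} and Theorem~\ref{thm:roth}, there are only $o(p)$ such elements. So the set $Y$ of flexible elements has $|Y|\ge|A|/2$.

Let $B=\{uy+wx: y\in Y,\ x\in A\setminus\{y\}\}$, so that $|B|\ge|A|-1$. For each $v\in B$ fix a representation $v=uy+wx$ and put $f(v)=\{y,x\}$. A random bipartition of $A$ gives $V\subseteq B$ with $|V|\ge|B|/4$ such that no element of $A$ appears both as a $y$ and as an $x$ in the representations of members of $V$. For $j\in R$, let $D_j=\Cay(c_j\cdot A)[V]$, where the edge from $v$ to $v+c_jz$ has color $z$.

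Suppose that there is a walk as in Lemma~\ref{lem:walk}, from $uy+wx$ to $uy'+wx'$. Then
\[
uy-uy'+wx-wx'+\sum_{j\in R}c_jz_j=0 ,
\]
and the elements $y$, $x$, $x'$ and $z_j$ are distinct, except that possibly $x=x'$. Let $W$ be the set of these elements. If $x\ne x'$, use the flexibility of $y'$ to replace $-uy'$ by a sum $\sum_{i\in S\setminus\{1\}}c_ix_i$ with distinct $x_i\in A\setminus W$. If $x=x'$, cancel $wx-wx'$ and do the same with $S\cup P$ in place of $S$. In both cases we obtain a solution to $\calL$ with distinct entries, which is impossible.

Hence, for some $j\in R$, the set $B$ contains an independent set $I$ of $\Cay(c_j\cdot A)$ with $|I|\ge|B|/C$. In particular $|B|\le C\ve p$, and so
\[
|u\cdot Y+w\cdot A|\le|B|+|Y|\le K|Y|,\qquad\text{where }K=O(\ve/\delta).
\]
By the Pl\"unnecke--Ruzsa inequality, $A$ satisfies the hypothesis of Lemma~\ref{lem:bukh}. Combining that lemma with Lemma~\ref{lem:growth} gives
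\[
\frac{|A|}{C\ve}\le|I|+|I+c_j\cdot A|\le2\,|u\cdot A+w\cdot A+c_j\cdot A|\le2K^{15\log_2(2M)}|A| .
\]
Thus $\ve/\delta=\Omega(\ve^{-1/(15\log_2(2M))})$, as required.
\end{proof}

\section{Quantitative lower bounds}

The three remaining lower bounds come from a single reduction. We place the dense part of our set in a short interval, as in~\cite{BCKLS}, so that it can only occupy a zero-sum set of variables. Solutions that lie entirely in the sparse part are removed, at almost no cost, by taking a product with the set from Lemma~\ref{lem:curve}.

\begin{lemma}\label{lem:reduction}
Suppose that $c_1+\dots+c_k\ne0$ and $0<\ve<1$. Let $X\subseteq\ZZ$ be $\ve$-intersective, let $N\ge1$, and let $Y_0$ be a set of residues modulo $N$. Assume that
\begin{equation}\label{eq:mod}
\sum_{i\in S}c_iy_i+\sum_{j\notin S}c_jx_j\not\equiv0\pmod N
\end{equation}
for every zero-sum set $S$, all $y_i\in Y_0$ and all $x_j\in X$. Then $d(\calL,2\ve)\ge|Y_0|/(4\Lambda^2N)$.
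\end{lemma}

\begin{proof}
Let $Q_0$ be a witness for $X$, and take $Z$ and $Q$ from Lemma~\ref{lem:curve} with $t=k$ and $\eta=\ve$. Let $L$ be a multiple of $N$ that exceeds both $\Lambda\max_{x\in X}|x|$ and $\max Q_0-\min Q_0$. Put $X'=X+L\cdot Z$. This set avoids $\calL$ over $\ZZ$, because $|\sum c_iLz_i|\ge L>|\sum c_ix_i|$ for all $z_i\in Z$ and $x_i\in X$.

We claim that $X'$ is $2\ve$-intersective with witness $Q_0+L\cdot Q$. Let $I$ be a subset of this witness with more than $2\ve|Q_0||Q|$ elements, and let $I_g=\{h\in Q:g+Lh\in I\}$. More than $\ve|Q_0|$ elements $g\in Q_0$ have $|I_g|>\ve|Q|$, so two of them, $g\neq g'$, satisfy $g'-g\in X$. By Lemma~\ref{lem:curve}(ii), $I_{g'}-I_g$ meets $Z$. This proves the claim.

For a large prime $p$, let $Y$ be the set of integers in $[\frac p{2\Lambda},\frac p{2\Lambda}+\frac p{4\Lambda^2}]$ whose residue modulo $N$ lies in $Y_0$. Let $A$ be the image of $X'\cup Y$ in $\FF_p$. Then $\alpha(A)\le2\ve p$ by Lemma~\ref{lem:average}, and $|A|\ge(1-o(1))|Y_0|p/(4\Lambda^2N)$.

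Suppose that $a_1,\dots,a_k\in X'\cup Y$ satisfy $\sum c_ia_i\equiv0\pmod p$, and let $S=\{i:a_i\in Y\}$. Then
\[
\Big|\sum_{i\in[k]}c_ia_i-\frac p{2\Lambda}\sum_{i\in S}c_i\Big|\le\frac p{4\Lambda}+o(p).
\]
It follows that $|\sum c_ia_i|<p$, so $\sum c_ia_i=0$ in $\ZZ$, and then that $\sum_{i\in S}c_i=0$. The set $S$ is non-empty because $X'$ avoids $\calL$. Reducing modulo $N$ now contradicts \eqref{eq:mod}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\mathcal T$ be the family of complements of zero-sum sets. For every $T\in\mathcal T$ we have $\sum_{j\in T}c_j=c_1+\dots+c_k\neq0$. Suppose that $X\subseteq[-n,n]$ is $\ve$-intersective and avoids $\calL_T$ over $\ZZ$ for every $T\in\mathcal T$. Then Lemma~\ref{lem:reduction}, with $N=\Lambda n+1$ and $Y_0=\{0\}$, gives
\[
d(\calL,2\ve)=\Omega(1/n).
\]
For (a), every $T\in\mathcal T$ has size at most $k-s$. So Lemma~\ref{lem:curve}, with $t=k-s$ and $\eta=\ve$, provides such a set with $n=O(\ve^{-(k-s)})$.

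For (b), the upper bound is Theorem~\ref{thm:old}. Let $n=\lceil1/\ve\rceil$. Any set containing one of $x$ and $-x$ for each $x\in[n]$ is $\ve$-intersective with witness $[n]$, so we only need to choose the signs.

If $\calL$ has exactly one positive or exactly one negative coefficient, then every zero-sum set contains its index. The coefficients of each $\calL_T$ then share a sign, and $X=[n]$ works.

The only remaining case has $k=4$, with two coefficients of each sign. Sets $T$ of size one impose no condition, since $0\notin X$. If there is no zero-sum pair, we again take $X=[n]$. Otherwise, note that two zero-sum pairs cannot be disjoint, and that overlapping ones have the same coefficients. So all $T\in\mathcal T$ of size two give the same equation $ux=wx'$, where $u\ne w$ are positive integers. Choose a prime $\ell$ for which $h=|v_\ell(u)-v_\ell(w)|$ is positive, where $v_\ell$ is the $\ell$-adic valuation, and let
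\[
X=\{(-1)^{\lfloor v_\ell(x)/h\rfloor}x: x\in[n]\}.
\]
If $x,x'\in X$ and $ux=wx'$, then $x$ and $x'$ have the same sign. But their valuations differ by exactly $h$, so they have opposite signs. Hence $X$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fractional}(b)]
Let $n=\lfloor\lambda/7\rfloor\ge2$. For $r\ge1$, put $N=\lambda^{2r}$ and $\phi(x)=\sum_ix_i\lambda^{2(i-1)}$ for $x\in\ZZ^r$. Let
\[
Y_0=\phi(\{0,\dots,n-1\}^r),\qquad X=(Y_0-Y_0)\setminus\{0\}.
\]
Then $X$ is $n^{-r}$-intersective with witness $Y_0$.

No zero-sum set of $\calM_\lambda$ contains the index $7$. So the left side of \eqref{eq:mod} has the form $\phi(\pm w_1\pm\dots\pm w_6-\lambda x)$, where $x\ne0$ and all seven vectors have entries of absolute value less than $n$. Since $6n<\lambda$, the vector inside $\phi$ is non-zero, and its entries have absolute value less than $\lambda^2$. Its first non-zero entry shows that its image is not divisible by $N$. Lemma~\ref{lem:reduction} now gives
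\[
d(\calM_\lambda,2n^{-r})=\Omega\big((n/\lambda^2)^r\big)=\Omega(n^{-\gamma r}),\qquad\text{where }\gamma=1+\frac{2\log(\lambda/n)}{\log n}\le1+\frac{C_0}{\log\lambda}.
\]
The result follows by taking the least $r$ with $2n^{-r}\le\ve$.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

We have identified the limit of $d(\calL,\ve)$ for every equation, and found the fastest possible decay up to a factor of about two in the exponent. Several questions remain.

\medskip\noindent\textbf{The exact exponent.}
Theorems~\ref{thm:counter} and~\ref{thm:lower} give
\[
\Omega(\ve^{2b-1})\le d(\calL_{b+1,b},\ve)\le O(\ve^{b}),
\]
and we do not know the truth for any $b\ge2$.

\begin{problem}
Is $d(\calL_{3,2},\ve)=\ve^{2+o(1)}$?
\end{problem}

By Lemma~\ref{lem:reduction}, it would suffice to find, for all large $N$, a subset $X$ of $\ZZ/N\ZZ$ that avoids $x+y=z$ and has $\alpha(X)\le N^{1/2+o(1)}$. Alon's conjecture on sparse random Cayley graphs~\cite{Alon13} suggests that such sets exist, but the bounds of Alon and Pham~\cite{AP} in that direction are too weak for this purpose.

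\medskip\noindent\textbf{Equations with linear decay.}
Among the equations $\calL_{a,b}$, the decay is linear exactly when $b=1$. It would be interesting to characterize all equations with $d(\calL,\ve)=\Theta(\ve)$. In view of Theorem~\ref{thm:fractional}, a natural first question is whether two disjoint zero-sum sets always rule this out.

\medskip\noindent\textbf{Evaluating the limit.}
Theorem~\ref{thm:main} removes the independence number from the problem of finding the limit, but computing $\pi(\calL)$ is still an extremal problem of the classical kind. The Cauchy--Davenport inequality on the circle gives $\pi(\calL)\le1/k$. Closed subintervals of $(0,1/k)$ show that equality holds for $x_1+\dots+x_k=0$. We do not know the value for $x+y=3z$.

\medskip\noindent\textbf{Smaller independence numbers.}
By Theorem~\ref{thm:main}, new behavior can only appear once the bound on $\alpha(A)$ is of order $p^{1-1/k}$ or less. Does every non-degenerate equation have dense solution-free sets with $\alpha(A)=p^{o(1)}$? Here too, $x+y=3z$ is a natural test case.

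\end{document}
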